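# Limits on the four-fold delocalization of the E′δ center in amorphous silicon dioxide

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We report an analytical study of the two structures proposed for an E′δ center shared by four Si atoms, the ionized [SiO₄] vacancy and the ionized 5-Si cluster. Both are described by four orbitals with hopping $t$, Coulomb repulsion $U$, local lattice relaxation and static disorder. For the vacancy we find that correlation suppresses the only symmetric distortion that keeps the four atoms equivalent. If $U\ge6t$, with $t$ the largest hopping, this distortion is unstable at any coupling strength. At weak coupling more than 93% of the spin moves onto one atom. We then bound the probability that a glassy site has four nearly equal ²⁹Si splittings. For Gaussian disorder, however weak, fewer than 1.4% of such vacancies have all four within 25% of their mean. For the 5-Si cluster the bound is 7.7%, unless the relaxation is tetragonal. A separate estimate for that case gives a g anisotropy several times the measured one. These results replace the two accepted pictures with explicit conditions that a four-atom model has to satisfy. They do not identify the center.

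## I. INTRODUCTION

Irradiation of oxygen deficient amorphous silicon dioxide (a-SiO₂) produces a family of paramagnetic defects known as E′ centers. In E′γ the unpaired electron occupies one Si sp³ orbital, and the ²⁹Si hyperfine splitting is 42 mT. The E′δ center has an almost isotropic electron paramagnetic resonance (EPR) line and a splitting of only 10 mT.

Griscom and Friebele [1] explained these features by an electron spread over four sp³ orbitals. Tohmon *et al.* [2] proposed an ionized single oxygen vacancy instead (2-Si model). Vanheusden and Stesmans [3] introduced a cluster of five Si atoms (5-Si model), and Zhang and Leisure [4] an [SiO₄] vacancy or pair of oxygen vacancies (4-Si model).

Buscarino, Agnello and Gelardi [5,6] established that the 10 mT doublet belongs to E′δ and measured its intensity relative to the main line, $\zeta=0.16\pm0.02$. They concluded that four nearly equivalent atoms share the spin, in either the 4-Si or the 5-Si structure. They also attributed a triplet center to a second ionization of the same site. Jivanescu, Stesmans and Afanas'ev [7] later inferred four or five equivalent sites from multifrequency spectra, and found no dynamic rearrangement down to 4.2 K.

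Calculations have not reproduced this picture. Chavez *et al.* [8] found that the spin of larger clusters collapses onto a pair of atoms. Tuttle and Pantelides [9] found that in four-vacancy clusters it prefers one atom. On the other hand, Giacomazzi *et al.* [10] found that the g values of the 2-Si model only occasionally match those of E′δ. Each of these calculations treats particular structures. They leave open whether a more symmetric site, a different relaxation or electron correlation could preserve the delocalized state.

Here we address that question for a whole class of structures. We use the defect molecule of Coulson and Kearsley [11] in its Hubbard form, whose undistorted spectrum is known [12]. The competition between tetragonal and trigonal distortions of an orbital triplet goes back to Öpik and Pryce [13], and the role of random strain to Ham [14]. To our knowledge, the correlation threshold of Sec. III A and the probability bound of Sec. III B are new. No measurement or simulation is reported.

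## II. MODEL DETAILS

We consider four orbitals $j=1,\dots,4$ with

$$H=\sum_j\varepsilon_jn_j-\sum_{j<k}t_{jk}P_{jk}+U\sum_jn_{j\uparrow}n_{j\downarrow},\qquad P_{jk}=\sum_\sigma\left(c^\dagger_{j\sigma}c_{k\sigma}+\text{h.c.}\right).\tag{1}$$

The ideal cluster has $\varepsilon_j=0$ and $t_{jk}=t>0$. A uniform intersite repulsion only redefines $U\ge0$. In the 4-Si model the orbitals are dangling bonds and hold $N=3$ electrons. In the 5-Si model they are Si–Si bonds and hold $N=7$.

As in Ref. 6, the splitting due to atom $j$ is proportional to the spin density $\rho_j=\langle n_{j\uparrow}-n_{j\downarrow}\rangle$, with $\sum_j\rho_j=1$. We call a center **δ-equivalent** if $|4\rho_j-1|\le\delta$ for all $j$. For a mean splitting of 10 mT, $\delta=1/4$ admits the whole range from 7.5 to 12.5 mT.

Each of the four units has its own harmonic modes, with trigonal symmetry and linear coupling.

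- *Axial* modes change $\varepsilon_j$, and change the three $t_{jk}$ by a common amount.
- *Transverse* modes change the three $t_{jk}$ by amounts that sum to zero.

The numbers of modes, their stiffnesses and their couplings are arbitrary. Disorder consists of centered Gaussian changes of the same two kinds, independent and identically distributed over the units. The lattice is static, as Ref. 7 indicates. "Weak coupling" means that relaxation and disorder are treated to first order within the ground level of the ideal cluster. Their relative size is unrestricted.

We assign to the four sites the signs

$$(\chi_x,\chi_y,\chi_z)=(1,1,1),\ (-1,-1,1),\ (1,-1,-1),\ (-1,1,-1),$$

set $\chi_0=1$, and define the orbitals $|q\rangle=\frac12\sum_j\chi_q(j)|j\rangle$, with occupation numbers $N_q$. Labels multiply like the signs, for example $xy=z$. The six bonds fall into three classes. Class $z$ contains the bonds 12 and 34, on which $\chi_z$ is constant. Finally, we write

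$$[kl;m]=c^\dagger_{k\uparrow}c^\dagger_{l\uparrow}c^\dagger_{m\downarrow}|\text{vac}\rangle .$$

## III. RESULTS

### A. EFFECTS OF CORRELATION AND RELAXATION

#### 1. Ground state

To include tetragonal distortions of any size, let $t_{12}=t_{34}=t_z$ and let the other four hoppings equal $t'$, with $0\le t'\le t_z$. The orbitals $0$, $z$ and $x,y$ then have energies $-t_z-2t'$, $-t_z+2t'$ and $t_z$. The total label is conserved. For $N=3$ and $S_z=1/2$, the states with label $z$ that are even under $x\leftrightarrow y$ are

$$\Psi_z=\alpha[z0;0]+\beta\big([0x;y]+[0y;x]\big)-\gamma\big([zx;x]+[zy;y]\big),\qquad \alpha^2+2\beta^2+2\gamma^2=1.\tag{2}$$

They are spin doublets with $\rho_j=1/4$, and they represent the delocalized state of Refs. 5 and 6. The three terms have kinetic energies $E_1=-3t_z-2t'$, $E_1+4t_z$ and $E_1+4t_z+4t'$.

The double occupancy is $D=\sum_qL_q^\dagger L_q$, with $L_q=\frac12\sum_kc_{kq\,\downarrow}c_{k\uparrow}$. For $q=0,z,x,y$ the operator $L_q$ turns $\Psi_z$ into a one-electron state with amplitude $\alpha/2-\gamma$, $\beta-\alpha/2$, $(\gamma-\beta)/2$ and $(\gamma-\beta)/2$, respectively. Therefore

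$$\langle D\rangle=1-\tfrac12(\alpha+\beta+\gamma)^2 .$$

Minimizing the energy $E$ and setting $w=E_1+U-E$ gives

$$B\equiv\frac\beta\alpha=\frac{w}{2(w+4t_z)},\qquad G\equiv\frac\gamma\alpha=\frac{w}{2(w+4t_z+4t')},\tag{3}$$

where $w$ is the positive root of

$$\frac1U=\frac1{2w}+\frac1{4(w+4t_z)}+\frac1{4(w+4t_z+4t')}.\tag{4}$$

For $U=0$ one has $w=0$. In all cases $0\le G\le B<1/2$.

The right side of Eq. (4) decreases with $w$. At $w=4.2t_z$ it exceeds $0.17/t_z$, which is larger than $1/(6t_z)$. Hence

$$U\ge6t_z\quad\Longrightarrow\quad w>4.2\,t_z,\qquad B>0.256.\tag{5}$$

Cyclic permutation of $x,y,z$ in Eq. (2) defines $\Psi_x$ and $\Psi_y$. In the ideal cluster these three states form the ground level for every $U$. Indeed, the trial choice $\alpha=2\beta=2\gamma$ has $\langle D\rangle=0$ and energy $-2t$. The fourth kinetic eigenvalue at $S_z=1/2$ is $-t$, and $UD\ge0$ cannot lower it. The ground level is thus an orbital triplet, separated from all other levels by at least $t$.

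#### 2. Spin density and coupling to distortions

For a real unit vector $\mathbf u$, let $\Psi(\mathbf u)=\sum_qu_q\Psi_q$. The formulas of this subsection hold for arbitrary $\alpha,\beta,\gamma$. Define

$$X_y^\sigma=c^\dagger_{x\sigma}c_{z\sigma}+\text{h.c.},\qquad Y_y^\sigma=c^\dagger_{0\sigma}c_{y\sigma}+\text{h.c.},$$

and their cyclic permutations. An operator without a spin index is summed over spin. Applying these operators to the five terms of Eq. (2) gives

| $O$ | $X_y^\uparrow$ | $X_y^\downarrow$ | $Y_y^\uparrow$ | $Y_y^\downarrow$ |
|---|---|---|---|---|
| $\langle\Psi_x\vert O\vert\Psi_z\rangle$ | $\alpha^2+\beta^2+\gamma^2$ | $\beta^2-\gamma^2$ | $2\beta\gamma$ | $-2\alpha\beta$ |

Since $\sum_j\chi_q(j)n_{j\sigma}=X_q^\sigma+Y_q^\sigma$, the spin density in $\Psi(\mathbf u)$ is

$$4\rho_j-1=2\kappa\left[\chi_x(j)u_yu_z+\chi_y(j)u_zu_x+\chi_z(j)u_xu_y\right],\qquad \kappa=1+2\beta(\alpha+\gamma-\beta).\tag{6}$$

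For a bond of class $z$ on which $\chi_z=\pm1$,

$$-P_{jk}=\tfrac N2-N_0-N_z\pm\tfrac12(X_z-Y_z).\tag{7}$$

The couplings of the bonds to tetragonal and trigonal distortions are therefore multiplied by

$$\eta_E=\langle\Psi_z|N_z-N_x|\Psi_z\rangle=\alpha^2-2\beta^2,$$

$$\eta_T=\langle\Psi_x|X_y-Y_y|\Psi_z\rangle=\alpha^2+2\beta^2+2\beta(\alpha-\gamma).\tag{8}$$

The triple $(\kappa,\eta_E,\eta_T)$ equals $(1,1,1)$ at $U=0$ and tends to $(3/2,1/4,1)$ as $U\to\infty$. Correlation thus weakens the tetragonal coupling and amplifies differences between the spin densities.

From Eqs. (5) and (8) and $G\le B$,

$$\frac{\eta_T}{\eta_E}\ge\frac{1+2B}{1-2B^2}>1.74>\sqrt3\qquad(U\ge6t_z).\tag{9}$$

In the ideal cluster $B-G=2tw/[(w+4t)(w+8t)]<0.086$. It follows that $\kappa-1\ge1.828B/(1+4B^2)$, an increasing function for $B<1/2$. Hence

$$\kappa>1.37\qquad(U\ge6t).\tag{10}$$

For $N=7$ there is a single hole in the orbitals $x,y,z$, and the repulsion is a constant. Equation (6) then holds with $\kappa=1$, and $\eta_T=\eta_E=1$.

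Within the triplet a perturbation is a real symmetric matrix, which we denote by $-M$. Consider a Gaussian ensemble with tetrahedral symmetry. Apart from a multiple of the identity, $M$ has independent entries, with variance $2\sigma_E^2$ on the diagonal and $\sigma_T^2$ off it.

Let $\tau_{jq}$ be the transverse change that unit $j$ produces in its bond of class $q$. By trigonal symmetry these changes have variance $2s^2/3$, and covariance $-s^2/3$ within one unit, for some $s$. Equation (7) gives, up to signs,

$$M_{zz}-M_{xx}=\eta_E\sum_j(\tau_{jz}-\tau_{jx}),\qquad M_{xy}=\frac{\eta_T}{2}\sum_j\chi_z(j)\tau_{jz}.$$

They contribute $2\eta_E^2s^2$ to $\sigma_E^2$ and $2\eta_T^2s^2/3$ to $\sigma_T^2$. Axial changes are uncorrelated with transverse ones, and shift the three diagonal entries equally. They can only add to $\sigma_T^2$. For every local ensemble, therefore,

$$r\equiv\frac{\sigma_T^2}{\sigma_E^2}\ge\frac{\eta_T^2}{3\eta_E^2}.\tag{11}$$

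In particular $r\ge1/3$ always, and $r>1$ for the vacancy when $U\ge6t_z$.

#### 3. Instability of the delocalized state

Let mode $\mu$ have stiffness $k_\mu$ and couple to the operator $O_\mu$. Minimizing over the displacements gives the energy functional

$$F[\Psi]=\langle H_{\rm ideal}\rangle-\sum_\mu\frac{\langle O_\mu\rangle^2}{2k_\mu}.\tag{12}$$

For $\Psi(\mathbf u)$ the first term does not depend on $\mathbf u$, whatever the values of $\alpha,\beta,\gamma$. The sum is half the variance of $\mathbf u\cdot M\mathbf u$ in an auxiliary ensemble where mode $\mu$ has variance $1/k_\mu$. We mark the parameters of that ensemble with a tilde. Using $\sum_qu_q^4=1-2K$, we obtain

$$F[\Psi(\mathbf u)]=\text{const}-JK(\mathbf u),\qquad K=u_x^2u_y^2+u_y^2u_z^2+u_z^2u_x^2,\qquad J=2(\tilde\sigma_T^2-\tilde\sigma_E^2).\tag{13}$$

Now take a self-consistent tetragonal geometry of any amplitude, with $U\ge6t_z$, and use its own coefficients $\alpha,\beta,\gamma$. Equations (9) and (11) give $J>0$, unless all couplings that lower the symmetry vanish. Since $K$ has a strict minimum at $\mathbf u=\hat z$, every small rotation of $\mathbf u$ lowers the energy. **For $U\ge6t_z$ the delocalized state of the vacancy is not even metastable.** This argument does not assume weak coupling.

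At weak coupling the minima of $F$ lie at $u_x^2=u_y^2=u_z^2=1/3$. By Eqs. (6) and (10), one atom then carries

$$\rho=(1+2\kappa)/4>0.93.\tag{14}$$

With E′γ-like orbitals its splitting exceeds 39 mT.

A second criterion applies for every $U$ and to both models. Suppose that each unit has a mode coupled only to its charge, contributing $-E_r\langle n_j\rangle^2$ to $F$. Let $\Psi$ be the self-consistent delocalized state, with Hamiltonian $H$ and energy $E$. For any normalized $\Psi'$,

$$F[\Psi']-F[\Psi]=\langle\Psi'|H-E|\Psi'\rangle-\sum_\mu\frac{(\Delta\langle O_\mu\rangle)^2}{2k_\mu}.$$

Choose $\Psi'\propto(1+\epsilon Q)\Psi$ with $Q=n_1+n_2-n_3-n_4$, and work to order $\epsilon^2$. The first term is

$$\tfrac12\epsilon^2\langle[Q,[H,Q]]\rangle=4t'\epsilon^2\langle N_0-N_z\rangle\le4t'\epsilon^2,$$

because $\langle N_0-N_z\rangle$ equals $1-4\gamma^2$ for $N=3$ and $1$ for $N=7$. Since $N$ is odd, $Q^2\ge1$. The charge modes therefore lower the energy by at least

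$$E_r(\Delta\langle Q\rangle)^2/4=E_r\epsilon^2\langle Q^2\rangle^2\ge E_r\epsilon^2 .$$

The delocalized state is thus also unstable when

$$E_r>4t'.\tag{15}$$

This is the two-site criterion of mixed-valence theory [15], here with the repulsion included exactly.

### B. EFFECTS OF DISORDER

#### 1. Probability of four nearly equal splittings

A favorable local strain might stabilize the delocalized state at some sites of the glass. We now bound how often this happens. At weak coupling the ground state maximizes

$$\Phi(\mathbf u)=\mathbf u\cdot M\mathbf u+JK(\mathbf u),$$

where $M$ is the random disorder matrix. We show that, **for any $J\ge0$, any nonzero disorder amplitude and $\delta\le1/4$,**

$$\Pr(\delta\text{-equivalent})\le\left(\frac\delta\kappa\right)^2\left(\frac{0.41}{r}+0.0004\right).\tag{16}$$

The derivation adapts the contact-set argument of Alexandrov, Bakelman and Pucci [16].

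The three numbers $u_yu_z$, $u_zu_x$, $u_xu_y$ have a nonnegative product, and the four sites realize all sign patterns with product $+1$. At one site, therefore, all three terms of Eq. (6) are nonnegative. A δ-equivalent center must then satisfy

$$2\left(|u_yu_z|+|u_zu_x|+|u_xu_y|\right)\le d\equiv\delta/\kappa\le1/4.$$

At the cost of a factor 3 in probability, we take $u_z>0$ to be the largest component in magnitude. The vector $\boldsymbol\xi=(2u_xu_z,\,2u_yu_z)$ lies in the square $\Omega$ defined by $|\xi_1|+|\xi_2|\le d$, of area $2d^2$.

Put $v=|\boldsymbol\xi|^2=4u_z^2(1-u_z^2)\le1/16$. Since $u_z^2\ge1/3$, the relevant root is $u_z^2=(1+\sqrt{1-v})/2$. Define

$$f(v)=\frac1{4u_z^2}=\frac14+\frac v{16}+\frac{v^2}{32}+\cdots,$$

whose Taylor coefficients are all positive. In these coordinates

$$\Phi=M_{zz}+\mathbf h\cdot\boldsymbol\xi-\Xi(\boldsymbol\xi),\qquad \Xi=f\,\boldsymbol\xi\cdot W\boldsymbol\xi-JK,\qquad K=\frac v4+f^2\xi_1^2\xi_2^2 .$$

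Here $\mathbf h=(M_{xz},M_{yz})$, and $W$ is $M_{zz}$ times the identity minus the $xy$ block of $M$. The vector $\mathbf h$ is independent of $W$, and its probability density is at most $1/(2\pi\sigma_T^2)$.

At a maximum of $\Phi$ we have $\mathbf h=\nabla\Xi$, and the Hessian of $\Xi$ is positive semidefinite. The determinant of such a $2\times2$ matrix is at most the square of half its trace. For fixed $W$, the vectors $\mathbf h$ that give a maximum in $\Omega$ therefore occupy an area of at most

$$\int_\Omega\left(\tfrac12\nabla^2\Xi\right)_+^2\,d^2\xi,\tag{17}$$

where the subscript denotes the positive part.

The function $K$ is a series in $\xi_1^2$ and $\xi_2^2$ with nonnegative coefficients, so $\nabla^2K\ge0$. Relaxation with $J\ge0$ can only reduce expression (17), and we may drop it. What remains is

$$Z\equiv\tfrac12\nabla^2\left(f\,\boldsymbol\xi\cdot W\boldsymbol\xi\right)=(2f+b)W_0+bW_1,\qquad b=v(6f'+2vf''),$$

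where $W_0=\frac12\operatorname{tr}W$ and $W_1=\boldsymbol\xi\cdot W\boldsymbol\xi/v-W_0$. These are independent centered Gaussians. The variance of $W_0$ is $3\sigma_E^2$, and that of $W_1$ is at most $\sigma_E^2+\sigma_T^2$.

Both coefficients increase with $v$. At $v=1/16$ we have $f=0.25403$, $f'=0.06665$ and $f''=0.0705$, so $b<0.02556$ and $2f+b<0.53363$. Thus

$$\langle Z_+^2\rangle=\tfrac12\operatorname{Var}Z\le0.4275\,\sigma_E^2+0.00035\,\sigma_T^2 .$$

Multiplying by $3\cdot2d^2/(2\pi\sigma_T^2)$ gives Eq. (16).

The bound is close to optimal. For $r=1$ and $J=0$ the vector $\mathbf u$ is uniform on the sphere, and the probability is asymptotic to $3d^2/4\pi\approx0.24\,d^2$ for small $d$.

Combining Eq. (16) with Eqs. (9)–(11) and (13) gives the following upper bounds on the fraction of δ-equivalent centers.

| Model | Condition | $\delta=0.25$ | $\delta=0.15$ |
|---|---|---|---|
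| 4-Si | $U\ge6t$ | 1.4% | 0.5% |
| 5-Si | $J\ge0$ | 7.7% | 2.8% |

The entries do not depend on the size of the disorder. Making the cluster more nearly tetrahedral does not help, because an arbitrarily small strain selects a state from the degenerate level.

#### 2. Unequal bond energies in the 5-Si cluster

When only the bond energies vary, weak coupling is not needed. Let all hoppings equal $t$ and let $\varepsilon_1>\varepsilon_2>\varepsilon_3>\varepsilon_4$ be arbitrary, including any shifts due to bond stretching. An orbital with energy $\lambda+t$ and amplitudes $a_j$ obeys

$$(\varepsilon_j-\lambda)a_j=tS,\qquad S=\sum_ka_k,\qquad \sum_j\frac{t}{\varepsilon_j-\lambda}=1.\tag{18}$$

The hole occupies the highest root, which lies between $\varepsilon_2$ and $\varepsilon_1$. Choosing $S>0$, we find $a_1>0$ and $a_2,a_3,a_4<0$. Consequently

$$a_1=S+|a_2|+|a_3|+|a_4|,\qquad\text{so that}\qquad\rho_1>\tfrac12 .\tag{19}$$

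One bond always holds more than half of the hole.

#### 3. Tetragonal 5-Si cluster

Angular relaxation could make $J<0$ in the 5-Si cluster, a case not covered by Eq. (16). For this case we give an estimate based on the one-center theory of the g tensor [17].

Let the four outer hybrids, of energy $\varepsilon_h$, make an angle $\theta>54.7^\circ$ with the tetragonal axis. Let each couple with strength $V$ to the central p orbital directed along its bond. The collective couplings to $p_z$ and to $p_{x,y}$ are $V_z=2V\cos\theta$ and $V_\perp=\sqrt2V\sin\theta$.

The hole lies in the bonding $z$ orbital. If this has energy $E_0$ and central weight $a^2$, then $\varepsilon_h-E_0=V_za/\sqrt{1-a^2}$. The central $p_y$ resolvent at $E_0$, which includes both the bonding and the antibonding level, equals $(\varepsilon_h-E_0)/(V_\perp^2-V_z^2)$. Multiplying by $2\lambda_{so}a^2$ gives the contribution of the central atom,

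$$g_\perp-g_\parallel=\frac{2\lambda_{so}}{V}\,\frac{a^3}{\sqrt{1-a^2}}\,\frac{\cos\theta}{1-3\cos^2\theta}.\tag{20}$$

E′γ-like outer hybrids add a term of the same sign.

We take the atomic spin–orbit constant $\lambda_{so}=18$ meV and allow $V\le3.5$ eV, $a^2\ge0.3$ and Si–Si–Si angles $2\theta$ up to 135°. Equation (20) then exceeds $1.3\times10^{-3}$. The measured anisotropy is about $3\times10^{-4}$ [1]. Within this approximation, a tetragonal cluster would need strongly polar Si–Si bonds or a nearly planar shape.

## IV. DISCUSSION

The condition $U\ge6t$ is an assumption about the vacancy, although a mild one. In the vacancy of crystalline silicon the neighbors are 3.8 Å apart and $4t$ is about 1.5 eV [18]. Around a missing SiO₄ unit they are about 5 Å apart, so $t$ should be considerably smaller. With $U=2$ eV the condition only requires $t\le0.33$ eV. The tetragonal positive vacancy of silicon [19] is no counterexample, since screening makes $U$ small there.

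One might identify E′δ with the rare sites allowed by Eq. (16). The annealing data of Ref. 6 speak against this. The E′δ concentration grows three- to fourfold from about $10^{16}$ cm⁻³, using holes released by about $2\times10^{17}$ cm⁻³ [AlO₄]⁰ centers. Roughly one hole in ten, or more, thus produces an E′δ center. Unless hole capture strongly favors the rare sites, this is seven times the maximum fraction allowed for the vacancy. For the 5-Si cluster the same comparison is marginal at $\delta=0.25$ and unfavorable at $\delta=0.15$.

Some four-atom structures remain open. A symmetric pair of rebonded oxygen vacancies escapes Sec. III A only if both $t_z>U/6$ and $t'\ge E_r/4$. The two Si–Si bonds must then be strong and also strongly coupled to each other. Elastic correlations between the units could weaken Eq. (11), and the probability bound does not cover strong disorder.

The difficulty comes from the number of electrons. For $N=3$ and $N=7$ the ground level is an orbital triplet. For $N=5$ and $U>0$ it has spin 3/2 [12,20]. Only $N=1$ gives an orbitally nondegenerate spin doublet, which is the electron count of the original proposal of Ref. 1.

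That state does tolerate disorder. For the lowest root of Eq. (18) all $\varepsilon_j-\lambda$ are positive and the largest is at least $4t$. If the site energies span a range $\Delta<4t$, then $\rho_{\min}/\rho_{\max}\ge(1-\Delta/4t)^2$, which tends to 1 with vanishing disorder. However, a further ionization of this state leaves no electrons and cannot produce the triplet center. In the ideal tetrahedral cluster, therefore, robust four-fold delocalization and a triplet formed by a second ionization exclude each other.

The intensity ratio is less restrictive than has been assumed. With abundance $p=0.047$, the expression $np(1-p)^{n-1}$ used in Refs. 5 and 6 is the fraction of *all* centers that contribute to the doublet. It must be divided by the fraction in the main line. Suppose also that $m$ further Si nuclei have couplings resolved from the narrow main line but unresolved in the broad doublet. Counting centers with one core ²⁹Si, against those with none among the $n+m$ nuclei, gives

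$$\zeta\simeq\frac{np}{(1-p)^{m+1}}.\tag{21}$$

This is 0.197 for $(n,m)=(4,0)$, 0.148 for $(3,0)$ and 0.132 for $(2,6)$. All three lie within twice the quoted error of $0.16\pm0.02$. Until $m$ is determined, $\zeta$ limits $n$ only from above. This does not establish the 2-Si model, whose g values remain a difficulty [10].

## V. CONCLUSIONS

We have tested the four-fold delocalization of the E′δ center in a correlated four-orbital model with local relaxation and disorder. For the ionized [SiO₄] vacancy with $U\ge6t_z$, the delocalized tetragonal state is unstable at every coupling strength. At weak coupling more than 93% of the spin resides on one atom in the absence of disorder. With Gaussian disorder, fewer than 1.4% of the sites have four splittings within 25% of their mean.

For the 5-Si cluster, unequal bond energies place more than half of the hole on one bond, and general weak disorder with $J\ge0$ leaves at most 7.7% of the sites nearly equivalent. Its tetragonal form is disfavored by an estimate of the g tensor, though not rigorously excluded. The assignment of the 10 mT doublet to E′δ is unaffected. Its explanation by either singly ionized tetrahedral structure fails under the conditions stated here.

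## REFERENCES

1. D. L. Griscom and E. J. Friebele, Phys. Rev. B **34**, 7524 (1986).
2. R. Tohmon *et al.*, Phys. Rev. B **41**, 7258 (1990).
3. K. Vanheusden and A. Stesmans, J. Appl. Phys. **74**, 275 (1993).
4. L. Zhang and R. G. Leisure, J. Appl. Phys. **80**, 3744 (1996).
5. G. Buscarino, S. Agnello and F. M. Gelardi, Phys. Rev. Lett. **94**, 125501 (2005).
6. G. Buscarino, S. Agnello and F. M. Gelardi, arXiv:cond-mat/0505503; Phys. Rev. B **73**, 045208 (2006).
7. M. Jivanescu, A. Stesmans and V. V. Afanas'ev, EPL **93**, 16002 (2011).
8. J. R. Chavez *et al.*, IEEE Trans. Nucl. Sci. **44**, 1799 (1997).
9. B. R. Tuttle and S. T. Pantelides, Phys. Rev. B **79**, 115206 (2009).
10. L. Giacomazzi *et al.*, Phys. Rev. B **90**, 014108 (2014).
11. C. A. Coulson and M. J. Kearsley, Proc. R. Soc. London A **241**, 433 (1957).
12. L. M. Falicov and R. H. Victora, Phys. Rev. B **30**, 1695 (1984).
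13. U. Öpik and M. H. L. Pryce, Proc. R. Soc. London A **238**, 425 (1957).
14. F. S. Ham, in *Electron Paramagnetic Resonance*, edited by S. Geschwind (Plenum, 1972).
15. N. S. Hush, Prog. Inorg. Chem. **8**, 391 (1967).
16. D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order* (Springer, 1983), Sec. 9.1.
17. A. J. Stone, Proc. R. Soc. London A **271**, 424 (1963).
18. G. A. Baraff and M. Schlüter, Phys. Rev. Lett. **41**, 892 (1978).
19. G. D. Watkins, in *Deep Centers in Semiconductors*, edited by S. T. Pantelides (Gordon and Breach, 1986).
20. A. Mielke, Phys. Lett. A **174**, 443 (1993).
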